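\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{definition}{\sc Definition}
\newenvironment{proof}{\noindent\emph{Proof}. }{\hfill$\Box$\par\medskip}

\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Clique covers of $P_5$-free graphs and colouring $(C_4,4K_1)$-free graphs in randomized polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complexity of computing the chromatic number of a $(C_4,4K_1)$-free graph is one of the three cases that Lozin and Malyshev left open in their classification for forbidden induced subgraphs on four vertices. We show that this problem can be solved in randomized polynomial time. More generally, our algorithm finds a minimum clique cover of any $(P_5,K_4)$-free graph. The number four is best possible: we prove that the chromatic number is NP-hard to compute for $(C_4,5K_1)$-free graphs.
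\end{abstract}

\section{Introduction}

A \emph{colouring} of a graph $G$ is a partition of its vertices into stable sets, and a \emph{clique cover} is a partition into cliques. The least possible numbers of parts are denoted by $\chi(G)$ and $\theta(G)$. Given $G$ and $k$, the problems {\sc chromatic number} and {\sc clique cover} ask whether $\chi(G)\le k$ and whether $\theta(G)\le k$. Complementation turns each problem into the other.

Both are NP-complete, and much work has gone into locating the boundary of tractability among classes defined by forbidden induced subgraphs. Ho\`ang, Kami\'nski, Lozin, Sawada and Shu \cite{HKLSS} proved that $k$-colourability of $P_5$-free graphs is decidable in polynomial time for every fixed $k$. The classification for $P_t$-free graphs that they asked for has since been completed, the last steps being \cite{Huang,CSZ} and the recent preprint \cite{HZ}.

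Less is known when the number of colours is part of the input. Kr\'al', Kratochv\'{\i}l, Tuza and Woeginger \cite{KKTW} settled the case of one forbidden graph. Lozin and Malyshev \cite{LM} considered arbitrary sets of forbidden graphs on four vertices, and reduced the classification to three classes. Two of these consist of claw-free graphs. The third is the class of $(C_4,4K_1)$-free graphs, that is, graphs with no chordless four-cycle and no stable set of size four. It has unbounded clique-width \cite{HT}, and polynomial algorithms have been found only for subclasses. These include the subclass in which $C_5$ is also forbidden \cite{FHHHL} and, by a result of Penev, the one in which $C_6$ is also forbidden; see Robin and Talon \cite{RT} for a recent account and further subclasses. In a related direction, {\sc chromatic number} is polynomial for $(C_4,P_6)$-free graphs and NP-complete for $(C_4,P_9)$-free graphs \cite{GHP}.

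\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
forbidden graph $\backslash$ bound on clique size & 2 & 3 & 4 or more\\
\hline
$P_4$ & P & P & P\\
$2P_2$ & P & {\bf RP} & {\bf NP-complete}\\
$P_5$ & P & {\bf RP} & {\bf NP-complete}\\
\hline
\end{tabular}
\caption{The complexity of {\sc clique cover}. The bold entries are proved here. The first row follows from perfection, and the first column from matching.}
\label{table}
\end{center}
\end{table}

The complement of a $(C_4,4K_1)$-free graph is $(2P_2,K_4)$-free, and so it is a $P_5$-free graph with small cliques. In this paper we classify {\sc clique cover} on $P_5$-free graphs for every bound on the clique size (Table~\ref{table}). For $(P_5,K_4)$-free graphs we give a randomized polynomial time algorithm, which therefore colours all $(C_4,4K_1)$-free graphs optimally. For $(2P_2,K_5)$-free graphs we prove NP-completeness. One consequence is that {\sc chromatic number} is NP-complete for $(C_4,H)$-free graphs for all but finitely many graphs $H$. Randomness is used only to solve exact matching problems; we do not know how to remove it.

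The starting point is taken from \cite{HKLSS}: use a small set of vertices to split the graph into stable sets, and exploit the nested neighbourhoods between them. In our setting the dependencies between these sets are not removed altogether. The main step is to show that, after a bounded number of guesses, those that matter for a suitable optimal cover form a matching problem.

Section~\ref{sec:defs} collects definitions and the results we rely on. Section~\ref{sec:algo} describes the algorithm and proves it correct, and Section~\ref{sec:hard} contains the hardness proof. Section~\ref{sec:summary} lists some open problems.

\section{Background and Definitions}\label{sec:defs}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices, $N(v)$ is the set of neighbours of $v$, and $G(A)$ is the subgraph induced by $A$. A quantity is \emph{bounded} if it is at most an absolute constant. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A vertex outside $A$ is \emph{mixed} on $A$ if it is neither complete nor anticomplete to $A$. A \emph{module} is a set on which no vertex is mixed. An \emph{induced matching} is a set of pairwise anticomplete edges.

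A \emph{chain graph} is a $2P_2$-free bipartite graph. The neighbourhoods of the vertices on each side of a chain graph are nested. Equivalently, if the sides are $A$ and $B$, then $A\cup B$ can be ordered so that $a\in A$ is adjacent to $b\in B$ exactly when $a$ precedes $b$.

We use three known theorems. The first is due to Bacs\'o and Tuza \cite{BT}.

\begin{theorem}\label{thm:BT}
A connected $P_5$-free graph has a dominating set that induces a clique or a $P_3$.
\end{theorem}

The second goes back to Gy\'arf\'as and Lehel \cite{GL}; the bound is from Alon \cite{Alon}.

\begin{theorem}\label{thm:pierce}
Consider a finite family of non-empty sets, each a union of at most $d$ closed intervals of the real line. If no $\nu+1$ members are pairwise disjoint, then some set of at most $2d^2\nu$ points meets every member.
\end{theorem}

The third is the exact matching algorithm of Mulmuley, Vazirani and Vazirani \cite{MVV}. It is usually stated for weights $0$ and $1$, and the form below follows by subdividing edges.

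\begin{theorem}\label{thm:exact}
There is a randomized polynomial time algorithm with the following property. Given a graph with non-negative integer edge weights written in unary, and an integer $W$, it either returns a perfect matching of weight exactly $W$ or fails. If such a matching exists, it fails with probability at most $1/2$.
\end{theorem}

We also need two standard observations.

\begin{lemma}\label{lem:basic}
In a $P_5$-free graph, no vertex is mixed on each of two anticomplete edges, and every connected triangle-free induced subgraph is $2P_2$-free.
\end{lemma}

\begin{proof}
A vertex mixed on two anticomplete edges forms a $P_5$ with them. In a connected triangle-free graph, two anticomplete edges together with a shortest path between them form an induced path on at least five vertices.
\end{proof}

\section{The Algorithm}\label{sec:algo}

Let $G$ be a $(P_5,K_4)$-free graph. Components can be covered separately, so we assume that $G$ is connected and has an edge. The algorithm has three steps.

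\medskip\noindent\underline{\textsf{Algorithm}}
\begin{enumerate}
\item Simplify the modules of $G$. Then partition $V$ into a bounded number of stable sets, called \emph{classes}, so that every two classes induce a chain graph.
\item Cut the vertex orders of these chain graphs at a bounded number of places, in all possible ways. Each choice divides the classes into a bounded number of \emph{cells}.
\item For each choice, and for each way of prescribing how many cliques of each kind to use, solve an exact matching problem. Return the smallest clique cover found (the cover by single vertices if none is found).
\end{enumerate}

Step 1 is described in Section~\ref{sec:classes}. Sections~\ref{sec:stairs} and~\ref{sec:cuts} prove that a good choice exists in Step 2, and Section~\ref{sec:match} describes Step 3.

\subsection{Partitioning the Graph into Classes}\label{sec:classes}

Suppose that a module $M\ne V$ contains an edge. Some vertex is complete to $M$, so $G(M)$ is triangle-free, and a maximum matching gives a minimum clique cover of $G(M)$. Replace $M$ by a stable set of $\theta(G(M))$ vertices with the same outside neighbours.

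This does not change $\theta(G)$. Indeed, in a cover of the old graph at least $\theta(G(M))$ cliques meet $M$, and each of them can receive one new vertex once $M$ is deleted. Conversely, in a cover of the new graph the new vertices can be replaced by the cliques covering $M$. The new graph is smaller and connected. It is $(P_5,K_4)$-free, since neither $P_5$ nor $K_4$ has two non-adjacent vertices with equal neighbourhoods.

We find such modules by computing, for each edge, the smallest module containing it. After at most $n$ replacements, \emph{every module other than $V$ is stable}. We assume this from now on.

\begin{lemma}\label{lem:matching}
Every induced matching of $G$ has at most $27$ edges.
\end{lemma}

\begin{proof}
We first show that, for each vertex $d$, at most eight components of $G(N(d))$ contain an edge. Suppose that $E_1,\dots,E_9$ are such components. As $E_i$ is not a module, it contains an edge $y_iz_i$ such that some vertex $x_i\notin E_i$ is adjacent to $y_i$ and not to $z_i$. Clearly $x_i\notin N(d)\cup\{d\}$. By Lemma~\ref{lem:basic}, $x_i$ is not mixed on any other $E_j$, so the $x_i$ are distinct. Since the Ramsey number $R(3,4)$ is $9$, we may assume that $x_1,x_2,x_3$ are pairwise non-adjacent.

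Let $i,j\le3$ be distinct, and suppose that $x_j$ is anticomplete to $E_i$. If $x_i$ is anticomplete to $E_j$, then $x_i,y_i,d,y_j,x_j$ is a $P_5$. Otherwise $z_i,y_i,x_i,y_j,x_j$ is a $P_5$. Hence $x_j$ is complete to $E_i$ for all distinct $i,j\le 3$. But then $z_1,x_2,y_3,x_1,z_2$ is a $P_5$, a contradiction.

Since $G(N(d))$ is triangle-free, Lemma~\ref{lem:basic} now shows that at most eight edges of an induced matching lie in $N(d)$, and that at most one further edge meets $N(d)\cup\{d\}$. By Theorem~\ref{thm:BT}, some set of at most three vertices dominates $G$.
\end{proof}

For $Z\subseteq V$, the \emph{$Z$-classes} are the equivalence classes of the relation $N(u)\cap Z=N(v)\cap Z$ on $V$.

\begin{lemma}\label{lem:classes}
In polynomial time we can find a set $Z$ of bounded size such that every $Z$-class is stable and every two $Z$-classes induce a chain graph.
\end{lemma}

\begin{proof}
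We first make the classes stable, by induction on the clique number as in Wagon \cite{Wagon}. This part uses only the bound of Lemma~\ref{lem:matching}, which passes to induced subgraphs. For an edgeless graph take the empty set. Otherwise let $U$ be the vertex set of a maximal induced matching, and take the union of $U$ with the sets obtained inductively for the graphs $G(N(u))$, $u\in U$. Every edge has an end with a neighbour $u\in U$. If its ends were in the same class, both would lie in $N(u)$, contrary to the induction hypothesis.

Now consider two of these classes. The graph they induce has at most $27$ components with an edge, and each is a chain graph by Lemma~\ref{lem:basic}. Each side of such a component has a vertex complete to the other side; add these two vertices to $Z$. Do this for every pair of classes. Two new classes are anticomplete if they lie in the same old class. Otherwise each meets at most one of the components just considered for their pair of old classes, so together they induce a chain graph.
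\end{proof}

Fix this set $Z$; \emph{class} will always mean $Z$-class. For every two classes, write their vertices in the order that represents their chain graph, and call this order their \emph{line}. Thus a vertex appears on one line for each class other than its own. We place the lines on disjoint segments of $\mathbb{R}$, with the vertices at integer points. A \emph{cut} is a point of $\mathbb{Z}+\frac12$.

\begin{definition}
Let a set of cuts be given. Two vertices in different classes are \emph{near} if no cut lies between them on the line of these classes. Two vertices in the same class belong to the same \emph{cell} if no cut lies between them on any line.
\end{definition}

A bounded number of cuts gives a bounded number of cells. Whether two vertices are near depends only on their cells, so we may speak of near cells. Two cells that are not near are complete or anticomplete to each other.

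\subsection{Staircases}\label{sec:stairs}

A \emph{configuration} is a sequence of at most seven distinct vertices in which some pairs, at least one, are \emph{marked}. The two vertices of a marked pair must lie in different classes, and they are also called marked. A set of cuts \emph{destroys} a configuration if some marked pair is not near.

We name the positions in a configuration by letters $p,q,\dots$. In a list of configurations, $p_a$ denotes the vertex at position $p$ in the $a$-th one.

\begin{definition}
A \emph{staircase} is a list of seven pairwise disjoint configurations with the same positions and the same marked pairs of positions, such that for all positions $p,q$:
\begin{itemize}
\item the class of $p_a$, and whether $p_a$ is adjacent to $q_a$, do not depend on $a$;
\item for $a<b$, whether $p_a$ is adjacent to $q_b$ does not depend on $a$ and $b$.
\end{itemize}
\end{definition}

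\begin{lemma}\label{lem:cuts}
Let $\mathcal{F}$ be a family of configurations in which any two members with the same vertex at the same position have a marked vertex in common. If no staircase consists of members of $\mathcal{F}$, then a bounded number of cuts destroys all members of $\mathcal{F}$.
\end{lemma}

\begin{proof}
Each marked pair spans a closed interval on its line. Associate with a configuration the union of its intervals, of which there are at most $21$.

Suppose that a sufficiently large constant number of these unions are pairwise disjoint. No two of the corresponding configurations have the same vertex at the same position. By the pigeonhole principle and Ramsey's theorem, we can choose seven of them with the same positions and marks, satisfying the two conditions in the definition, and such that for $a<b$ the truth of $p_a=q_b$ does not depend on $a,b$. Such an equality would give $p_1=q_3=p_2$. So the seven configurations are disjoint and form a staircase, a contradiction.

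By Theorem~\ref{thm:pierce}, a bounded number of points therefore meets all the unions. Take all cuts within distance $\frac12$ of these points.
\end{proof}

In a staircase, a pair $pq$ of distinct positions is of one of three kinds. It is \emph{complete} if $p_a$ and $q_b$ are adjacent for all $a\ne b$, and \emph{anticomplete} if they are non-adjacent for all $a\ne b$. Otherwise it is an \emph{arrow}. We write $p\to q$ if, for $a\ne b$, the vertices $p_a$ and $q_b$ are adjacent exactly when $a<b$. Reversing the list reverses all arrows. Two facts will be used without further mention.

First, if $pq$ is complete then $p_a$ is adjacent to $q_a$, and if $pq$ is anticomplete then it is not. Otherwise $p_1,p_2,q_1,q_2$ would induce a $2P_2$ inside two classes.

Second, in the staircase constructed in the proof of Lemma~\ref{lem:cuts}, every marked pair $pq$ is an arrow. Indeed, the intervals spanned by $p_1,q_1$ and by $p_2,q_2$ are disjoint, so exactly one of $p_1q_2$ and $p_2q_1$ is an edge. \emph{We add this property to the definition of a staircase}; Lemma~\ref{lem:cuts} remains true.

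\begin{lemma}\label{lem:rules}
The following hold in every staircase. Different letters denote different positions.
\begin{enumerate}
\item[(a)] If $s\to p\to q$, then $sq$ is complete. In particular, no three positions are pairwise joined by arrows.
\item[(b)] If $ps$, $pq$, $pt$ are arrows and $sq$ is complete, then one of $ts$, $tq$ is complete and the other is anticomplete.
\item[(c)] Suppose that $ps$, $pq$ are arrows and $sq$, $pr$ are complete. Then either one of $rs$, $rq$ is complete and the other is anticomplete, or $sp$, $pq$, $qr$, $rs$ are arrows forming a directed cycle.
\item[(d)] Suppose that $ps$, $pq$, $p's$, $p'q$ are arrows, $sq$ is complete and $pp'$ is anticomplete. Then the vertices at $p$ and $p'$ lie in the same class.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider four positions with no anticomplete pair. Their arrows must contain a directed cycle, since otherwise we can choose four indices in a topological order and obtain a $K_4$.

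(a) If $sq$ is anticomplete or $q\to s$, then $q_4,p_2,s_1,p_5,s_3$ is a $P_5$. If $s\to q$, then $p_1,q_3,s_2,p_5,s_4$ is a $P_5$. The second assertion follows because every orientation of a triangle contains a directed path with two arcs.

(b) By (a), neither $ts$ nor $tq$ is an arrow. By the opening remark they are not both complete. Suppose that both are anticomplete. By (a), the three arrows all leave $p$ or all enter $p$. After reversing the staircase if necessary, they all leave $p$. Then $t_5,p_3,q_4,s_2,q_1$ is a $P_5$.

(c) If neither $rs$ nor $rq$ is anticomplete, the opening remark gives the directed cycle. By symmetry it remains to exclude the case where $rs$ is anticomplete and $rq$ is not complete. Exactly one of $q_3,q_5$ is adjacent to $p_4$; call it $q^+$, and call the other $q^-$. Choose $s^*\in\{s_2,s_6\}$ non-adjacent to $p_4$, and $r^*\in\{r_1,r_7\}$ non-adjacent to both $q_3$ and $q_5$. Then $r^*,p_4,q^+,s^*,q^-$ is a $P_5$.

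(d) Each vertex of $Z$ is adjacent to all or to none of the vertices at a given position. Suppose that $z\in Z$ is adjacent to those at $p$ and not to those at $p'$. The positions $s,p,q$ contain a triangle, so by symmetry $z$ is non-adjacent to the vertices at $q$. By (a), after reversing if necessary, $p\to q$ and $p'\to q$. Then $z,p_3,q_4,p'_1,q_2$ is a $P_5$.
\end{proof}

\subsection{Choosing the Cuts}\label{sec:cuts}

The directed cycles in Lemma~\ref{lem:rules}(c) are not excluded by the forbidden subgraphs. We deal with them by choosing the optimal cover carefully. Let $[u]$ denote the class of $u$, and for a clique cover $\K$ put
\[
\Psi(\K)=\sum_{K\in\K}\ \sum_{\substack{(u,v)\in K\times K\\ u\ne v}} \bigl|N(v)\cap[u]\bigr| .
\]
Among the minimum clique covers of $G$, fix a cover $\K$ that maximizes $\Psi$. It is used only in the analysis.

\begin{lemma}\label{lem:exchange}
No staircase has six positions $s,p,q,p',q',r$ such that $ps$, $pq$, $pq'$, $q'p'$, $q'r$ are arrows and, for every $a$, the sets $\{s_a,p_a,q_a\}$ and $\{p'_a,q'_a,r_a\}$ belong to $\K$.
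\end{lemma}

\begin{proof}
Suppose otherwise. All references to (a)--(d) are to Lemma~\ref{lem:rules}. By (a), the pairs $sq$ and $p'r$ are complete. Apply (b) at $p$ and at $q'$. Since the hypothesis is symmetric in $s,q$ and also in $p',r$, we may assume that $q's$ and $pr$ are complete, and that $q'q$ and $pp'$ are anticomplete.

By (c), the positions $s,p,q',r$ form a directed cycle. After reversing if necessary, it is $s\to p\to q'\to r\to s$. Applying (c) to the quadruples $(p',q',r,s)$ and $(q,p,s,r)$ now gives
\[
s\to p'\to q' \qquad\text{and}\qquad p\to q\to r .
\]
By (d), the vertices at $p$ and $p'$ lie in one class, and so do those at $q$ and $q'$.

Replace the two cliques $\{s_3,p_3,q_3\}$ and $\{p'_5,q'_5,r_5\}$ of $\K$ by
\[
\{s_3,p'_5,q'_5\}\qquad\text{and}\qquad\{p_3,q_3,r_5\}.
\]
These are cliques, so we obtain another minimum cover. Let $S=[s_3]$ and $R=[r_5]$, and write $d_X(v)=|N(v)\cap X|$. The terms of $\Psi$ with $v=s_3$ or $v=r_5$ keep their values, because $[p_3]=[p'_5]$ and $[q_3]=[q'_5]$. Hence $\Psi$ increases by
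\begin{align*}
&\bigl(d_S(p'_5)-d_S(p_3)\bigr)+\bigl(d_S(q'_5)-d_S(q_3)\bigr)\\
&\qquad+\bigl(d_R(q_3)-d_R(q'_5)\bigr)+\bigl(d_R(p_3)-d_R(p'_5)\bigr).
\end{align*}

Vertices in the same class have nested neighbourhoods in $S$. As $s_4$ is adjacent to $p'_5$ and not to $p_3$, the first difference is positive. In the same way, $s_3$ and $s_5$ show that
\[
N(p_2)\cap S\ \subseteq\ N(p_4)\cap S\ \subseteq\ N(p_6)\cap S .
\]
Suppose that some $w\in S$ is adjacent to $q_3$ and not to $q'_5$. If $w$ is not adjacent to $p_4$, then $w,q_3,p_2,q'_5,p_4$ is a $P_5$. If $w$ is adjacent to $p_4$, then $w,p_6,s_2,q'_5,s_7$ is a $P_5$. So there is no such $w$, and the second difference is non-negative.

Finally, reverse the staircase and interchange the names $s\leftrightarrow r$, $p\leftrightarrow q'$, $q\leftrightarrow p'$. This preserves all the relations found above, and turns the first two differences into the last two. So the third difference is positive and the fourth is non-negative. This contradicts the choice of $\K$.
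\end{proof}

We now list the configurations to be destroyed.
\begin{enumerate}
\item[(F1)] Three vertices, with all three pairs marked.
\item[(F2)] Vertices $p,s,q,t$ with $ps$, $pq$, $pt$ marked, such that $\{s,q,t\}$ induces exactly one edge or a triangle.
\item[(F3)] Two triangles $\{s,p,q\}$ and $\{p',q',r\}$ of $\K$, with $ps$, $pq$, $pq'$, $q'p'$, $q'r$ marked.
\item[(F4)] Two triangles $\{s,p,q\}$ and $\{p',q',r\}$ of $\K$, and a vertex $u$ that is either $q$ or a seventh vertex, with $ps$, $pq$, $pq'$, $p's$, $p'q'$, $p'u$ marked. We require that $s$ is adjacent to $q'$ and $u$, that $q'$ is not adjacent to $u$, and that the pair $ru$ is non-adjacent or is marked as well.
\end{enumerate}

\begin{lemma}\label{lem:good}
A bounded number of cuts destroys all configurations (F1)--(F4).
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:cuts} to each family, treating the case $u=q$ of (F4) as a separate family. Every vertex is marked, except possibly $r$ in (F4), and $r$ determines its triangle in $\K$ and hence the marked pair $\{p',q'\}$. So it suffices to exclude staircases. For (F1) and (F2) use parts (a) and (b) of Lemma~\ref{lem:rules}, and for (F3) use Lemma~\ref{lem:exchange}.

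Consider a staircase of configurations (F4). By (a), the pairs $sq'$ and $su$ are complete and $q'u$ is anticomplete. The pair $ru$ is not complete, and neither $rp'$ nor $rq'$ is anticomplete. If $rp'$ were an arrow, then $rq'$ would be complete by (a). Then (b), applied at $p'$, would make $ur$ or $uq'$ complete. So $rp'$ is complete.

Applying (c) to $(s,p',u,r)$, we see that $rs$ is not anticomplete. Applying (c) to $(s,p',q',r)$, we conclude that $q'r$ is an arrow. This contradicts Lemma~\ref{lem:exchange}.
\end{proof}

\subsection{Reducing to Exact Matching}\label{sec:match}

Fix any bounded set of cuts. For a cell $P$, let $R(P)$ be the set of all vertices near the vertices of $P$.

\begin{definition}
A set $\mathcal{H}$ of cells is \emph{admissible} if no two of its cells are near and, for each $P\in\mathcal{H}$, the set $R(P)$ induces a complete bipartite graph with two non-empty sides $R_1(P)$ and $R_2(P)$. The vertices in the cells of $\mathcal{H}$ are called \emph{heads}.
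\end{definition}

Given an admissible set, we single out some cliques and call them \emph{pieces}. Each piece has a \emph{type}, and each type has a \emph{span}, which is a set containing all pieces of that type. There are four sorts of pieces.
\begin{enumerate}
\item A single vertex. Its type and its span are its cell.
\item An edge whose ends are near and are not heads. Its type is the pair of their cells, and its span is the union of these cells.
\item An edge $pq$ with $p\in P\in\mathcal{H}$ and $q\in R_j(P)$. Its type is $(P,j)$, and its span is $P\cup R_j(P)$.
\item A triangle $\{s,p,q\}$ with $p\in P\in\mathcal{H}$, $s\in R_1(P)$ and $q\in R_2(P)$. All these triangles have the same type, with span $V$.
\end{enumerate}

A \emph{pattern} is a non-empty set of types whose spans are pairwise disjoint and complete to each other. If we take any one piece of each type in a pattern, their union is a clique. The numbers of types and patterns are bounded.

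A \emph{plan} is a multiset of patterns. It prescribes $n_\tau$ pieces of type $\tau$, where $n_\tau$ is the number of its patterns containing $\tau$. We consider only plans whose prescribed pieces have $n$ vertices in total. A plan is \emph{realizable} if $V$ can be partitioned into pieces with exactly $n_\tau$ of each type $\tau$. Grouping these pieces according to the patterns gives a clique cover with one clique for each pattern of the plan.

\begin{lemma}\label{lem:plan}
For the cuts of Lemma~\ref{lem:good}, there is an admissible set $\mathcal{H}$ with a realizable plan consisting of $\theta(G)$ patterns.
\end{lemma}

\begin{proof}
Call a vertex a \emph{centre} if it lies in a triangle of $\K$ and is near both other vertices of that triangle. Let $\mathcal{H}$ consist of the cells containing a centre. By (F1), a triangle has at most one centre, and by (F3), centres of different triangles are not near. So no two cells of $\mathcal{H}$ are near. For $P\in\mathcal{H}$, the graph $G(R(P))$ has an edge. By (F2), none of its three-vertex subsets induces one or three edges, so it is complete bipartite. Thus $\mathcal{H}$ is admissible.

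It remains to split each $K\in\K$ into pieces whose types form a pattern. If $K$ has no near pair, split it into single vertices; their cells are pairwise complete. If $K$ has two near pairs, it is itself a piece of the fourth sort. An edge $K$ with near ends is also a piece.

The remaining case is $K=\{p',q',r\}$ with $p'q'$ the only near pair. Split $K$ into $p'q'$ and $r$. The cell of $r$ is complete to the cells of $p'$ and $q'$, which suffices if neither $p'$ nor $q'$ is a head.

Otherwise, say $p'\in P\in\mathcal{H}$ and $q'\in R_j(P)$. Take a triangle $\{s,p,q\}\in\K$ with centre $p\in P$, named so that $q\in R_j(P)$. It is different from $K$. If some $u\in R_j(P)\setminus\{q'\}$ were near $r$ or non-adjacent to $r$, we would have a configuration (F4) with all marked pairs near. So every vertex of $R_j(P)$ is adjacent to $r$ and not near $r$. Hence the cell of $r$ is disjoint from, and complete to, $P\cup R_j(P)$.
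\end{proof}

To test a plan, number the types other than the triangle type $0,1,2,\dots$, and give type number $i$ the weight $(n+1)^i$. Write $w(\tau)$ for the weight of type $\tau$.

\medskip\noindent\underline{\textsf{Procedure Realize}}
\begin{enumerate}
\item Create a node $v$ for each vertex $v$ that is not a head, and three nodes $p^0,p^1,p^2$ for each head $p$.
\item For each piece $uv$ of the second sort, add the edge $uv$ with the weight of its type.
\item For each head $p\in P$, add the edge $p^1p^2$ with weight $w(P)$. For $j=1,2$, add the edge $p^0p^{3-j}$ with weight $w((P,j))$, and join $p^j$ to each vertex of $N(p)\cap R_j(P)$ by an edge of weight $0$.
\item Add as many \emph{dummy} nodes as there are nodes so far. Join them to each other and to every $p^0$ by edges of weight $0$. Join them to every non-head $v$ by edges with the weight of the type of the piece $\{v\}$.
\item Use Theorem~\ref{thm:exact} to look for a perfect matching of weight $\sum_\tau n_\tau w(\tau)$, where the sum omits the triangle type.
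\end{enumerate}

Step 3 is well defined because $R(P)$ contains no head. A perfect matching treats a head $p$ in one of three ways. If it contains $p^1p^2$, we form the piece $\{p\}$. If it contains $p^0p^{3-j}$, then $p^j$ is matched to some $q\in R_j(P)$, and we form the piece $pq$. Otherwise $p^1$ and $p^2$ are matched to some $s\in R_1(P)$ and $q\in R_2(P)$. These are adjacent, and we form the piece $\{s,p,q\}$. Each remaining non-head is matched to another non-head or to a dummy node, giving a piece of the second or first sort.

So a perfect matching gives a partition into pieces, and its weight is the total weight of the types of the pieces other than triangles. Every partition into pieces arises in this way, since the dummy nodes left over are even in number and can be matched together. No type occurs more than $n$ times, so the weight determines the number of pieces of each non-triangle type, and hence also the number of triangles. Therefore the matching sought in Step 5 exists exactly when the plan is realizable.

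\medskip\noindent{\bf Analysis.} The algorithm runs \textsf{Procedure Realize} for every set of cuts within the bound of Lemma~\ref{lem:good}, every admissible set and every plan. There are $O(n)$ places to cut the lines and a bounded number of patterns, so the number of calls is polynomial. All weights are polynomial in $n$. Each successful call yields a clique cover. By Lemma~\ref{lem:plan}, one of the calls yields a minimum cover with probability at least $1/2$. Undoing the replacement of modules gives a cover of the input graph, and repeating everything $n$ times reduces the error probability to $2^{-n}$. The degree of the polynomial comes from Ramsey's theorem and is very large.

\begin{theorem}\label{thm:main}
There is a randomized polynomial time algorithm that, given a $(P_5,K_4)$-free graph on $n$ vertices, always returns a clique cover, and returns a minimum one with probability at least $1-2^{-n}$.
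\end{theorem}

\begin{corollary}
An optimal colouring of a $(\overline{P_5},4K_1)$-free graph can be found in randomized polynomial time. In particular, {\sc chromatic number} for $(C_4,4K_1)$-free graphs belongs to {\rm RP}.
\end{corollary}

\section{Graphs with Cliques of Size Four}\label{sec:hard}

We reduce from {\sc numerical three-dimensional matching}. An instance consists of an integer $T$ and three multisets $A,B,C$, each of $m$ positive integers, with total sum $mT$. The question is whether these numbers can be arranged in $m$ triples of sum $T$, each with one number from each multiset. The problem is NP-complete even when the numbers are written in unary \cite{GJ}. We may assume that no number in $A$, $B$ or $C$ exceeds $T-2$.

Let $P$ consist of $m$ copies of each triple $(x,y,z)$ of positive integers with $x+y+z=T$, and put $k=|P|$. Take the multiset of the $k$ third coordinates in $P$ and remove $C$ from it. Call the resulting multiset $D$, so that $|D|=k-m$. Regard the elements of $P,A,B,D$ as distinct vertices, and add new sets $A',B',D'$ with $|A'|=|B'|=k-m$ and $|D'|=m$. The four sets
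\[
P,\qquad A\cup A',\qquad B\cup B',\qquad D\cup D'
\]
have $k$ vertices each, and are stable in our graph $G$. Two vertices from different sets among these four are adjacent, with the following exceptions:
\begin{itemize}
\item $D'$ is anticomplete to $A'\cup B'$;
\item $(x,y,z)\in P$ is non-adjacent to $a\in A$ if $x<a$, to $b\in B$ if $y<b$, and to $d\in D$ if $z>d$.
\end{itemize}

\begin{lemma}
The graph $G$ is $2P_2$-free, and $\theta(G)\le k$ if and only if the instance has a solution.
\end{lemma}

\begin{proof}
In $\overline G$ the seven sets $P,A,A',B,B',D,D'$ are cliques. Edges between two of them occur only along the three paths
\[
P,A,A',D';\qquad P,B,B',D';\qquad P,D,D',
\]
whose union has girth five. An induced $C_4$ of $\overline G$ therefore meets sets that induce a tree in this union. An inner node of that tree would give a clique separating the $C_4$, which is impossible. So the $C_4$ lies within two of the seven sets. This is also impossible, because any two of them induce a chain graph in $G$.

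Suppose that the instance has a solution. Choose distinct vertices of $P$ for its $m$ triples. Put each in a clique with its numbers from $A$ and $B$ and with a vertex of $D'$. The third coordinates of the other vertices of $P$ form the multiset $D$. Put each of those vertices in a clique with the corresponding vertex of $D$, a vertex of $A'$ and a vertex of $B'$. This gives a cover by $k$ cliques.

Conversely, in a cover by at most $k$ cliques, every clique contains one vertex from each of the four stable sets. The $m$ cliques meeting $D'$ avoid $A'\cup B'$, so they cover $A$ and $B$. Let $P^*$ be the set of their vertices in $P$. The other cliques pair $P\setminus P^*$ with $D$. By the adjacency rules, the first coordinates in $P^*$ sum to at least $\sum A$, and the second to at least $\sum B$. The third coordinates in $P\setminus P^*$ sum to at most $\sum D$, so those in $P^*$ sum to at least $\sum C$.

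All coordinates in $P^*$ together sum to $mT$, so every inequality used is an equality. Hence the first, second and third coordinates in $P^*$ form exactly the multisets $A$, $B$ and $C$.
\end{proof}

\begin{theorem}\label{thm:hard}
{\sc Clique cover} is NP-complete for $4$-colourable $2P_2$-free graphs. Consequently, {\sc chromatic number} is NP-complete for $(C_4,5K_1)$-free graphs.
\end{theorem}

\begin{corollary}
For every graph $H$ with at least nine vertices, {\sc chromatic number} is NP-complete for $(C_4,H)$-free graphs.
\end{corollary}

\begin{proof}
If $H$ has a cycle, use the NP-completeness of $3$-colourability for graphs of girth larger than any fixed number \cite{KL}. Otherwise $H$ is a forest and contains $5K_1$, so Theorem~\ref{thm:hard} applies.
\end{proof}

\section{Summary}\label{sec:summary}

For $P_5$-free graphs, {\sc clique cover} is in RP when the clique number is at most three, and is NP-complete under any larger bound. In complementary form, {\sc chromatic number} for $(C_4,sK_1)$-free graphs is in RP for $s\le4$ and NP-complete for $s\ge5$. In particular, the $(C_4,4K_1)$-free case of the problem of Lozin and Malyshev is not NP-hard unless $\mathrm{NP}=\mathrm{RP}$.

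The following questions are not answered here.
\begin{itemize}
\item Is there a deterministic polynomial time algorithm in Theorem~\ref{thm:main}? A deterministic algorithm for exact matching would give one, but the instances produced above may be easier than the general problem.
\item What is the complexity of {\sc chromatic number} for $(K_{1,3},4K_1)$-free graphs?
\item What is the complexity of {\sc clique cover} for $(P_6,K_4)$-free graphs?
\end{itemize}

\end{document}
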